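# The generalized Stokes operator on Lipschitz domains with rough potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohr, Nistor and Wendland proved well-posedness of the Dirichlet problem, and invertibility of the layer potentials, for a generalized Stokes operator with smooth potentials $V,V_0\ge0$ on smooth domains. We prove such theorems on arbitrary Lipschitz domains, including noncompact ones of bounded geometry, with Dirichlet data in $L^2$ or $H^1$. The potential $V$ is merely bounded. Near the boundary, $V_0$ is a small Carleson perturbation of a bounded measurable function of the tangential variables, and it may vanish anywhere. This covers every square-Dini continuous $V_0$, and we show that no weaker modulus of continuity suffices.

## 1. Introduction

Identify vector fields with 1-forms, so that $d^*=-\operatorname{div}$. Put $L=2\operatorname{Def}^*\operatorname{Def}$ and
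$$\Xi(u,p)=(Lu+Vu+dp,\ d^*u-V_0p),\qquad V,V_0\ge0 .$$
Where $V_0=0$, this is the Stokes–Brinkman system. Where $V_0>0$, it is the Lamé system with $\mu=1$ and $\lambda=1/V_0$.

### 1.1 Known results

* For smooth domains in closed manifolds and smooth potentials, [KNW1] solves the Dirichlet problem with data in $H^{m+1/2}$, $m\ge 0$. It also inverts $S:L^2\to H^1$ and $\frac12+K:L^2\to L^2$, modulo the normal $\nu$ when $V_0=0$ in the domain.
* The sequel [KNW2] treats smooth domains with straight cylindrical ends and smooth potentials that are translation invariant at infinity.
* On Lipschitz domains, the constant coefficient theory is in [FKV, DKV, MW]. The case $V_0\equiv0$ on compact manifolds is in [MT, DM].
* If $V_0\ge c>0$, the $L^2$ Dirichlet and regularity problems on Euclidean graph domains fall under the theory of Hermitian systems [AAM, AA], with constants depending on $c$. Dindoš [Di] allows both Lamé coefficients to vary, for small Lipschitz and Carleson constants and Poisson ratio below $0.396$.

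To my knowledge, no $L^2$ theory on Lipschitz domains was available when $V_0$ vanishes on only part of the boundary, even for smooth $V_0$.

### 1.2 Setting

Let $M$ be a connected Riemannian manifold without boundary, of dimension $n\ge2$. Let $\Omega=\Omega_+$ be open, with $\Gamma=\partial\Omega\ne\emptyset$, outer normal $\nu$, and $\Omega_-=M\setminus\overline\Omega$. We assume there are charts $\mathcal U_i\to Q=(-1,1)^n$, with bounded overlap, such that:

* the preimages of $\frac14Q$ cover $M$;
* the metric, its inverse, and each of their derivatives are bounded uniformly in $i$;
* in each chart, $\Omega$ is $Q$, or $\emptyset$, or $\{(z,t)\in Q:t>\varphi_i(z)\}$, where the $\varphi_i$ are uniformly Lipschitz and $|\varphi_i|\le\frac14$.

Every Lipschitz domain in a closed manifold qualifies, as does every Lipschitz domain with straight cylindrical ends. Fix a partition of unity $\chi_i$, supported in $\frac12Q$, with uniformly bounded derivatives. Throughout, $V,V_0\in L^\infty(M)$ are nonnegative and fields are real. We write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the solid and boundary $L^2$ norms.

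Let $\delta=\min(1,\operatorname{dist}(\cdot,\Gamma))$ and $|v|_B=(|B|^{-1}\int_B|v|^2)^{1/2}$. For fixed large $\kappa$ and small $r_0$, put
$$Nv(x)=\sup\{|v|_{B(y,\delta(y)/2)}:\ y\in\Omega,\ \operatorname{dist}(x,y)<\min(\kappa\delta(y),r_0)\},\qquad x\in\Gamma .$$
Nontangential convergence is understood in terms of the same averages.

In a boundary chart, let $s=|t-\varphi(z)|$ and
$$\|b\|_{\mathcal C}=\|b\|_\infty+\sup_{z_0,r}\Big(r^{1-n}\int_{|z-z_0|<r,\ s<r}|b|^2\,\frac{dz\,dt}{s}\Big)^{1/2}.$$

**Definition.** $V_0$ is *admissible on $\Omega$* if there is $\varepsilon>0$ such that, on $\Omega$ in every boundary chart,
$$V_0(z,t)=V_\Gamma(z)+b(z,t),\qquad 0\le V_\Gamma\le\|V_0\|_\infty,\qquad \|b\,1_{s<\varepsilon}\|_{\mathcal C}\le\eta .$$
Here $V_\Gamma$ is only measurable. The constant $\eta>0$, fixed in §4, depends only on the bounds of the atlas.

For example, $V_0$ is admissible if it has a modulus of continuity $\varpi$ with $\int_0^1\varpi(r)^2\,dr/r<\infty$. The indicator function of any measurable set that is independent of $t$ near $\Gamma$ is also admissible.

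For $O$ open, let $\mathcal H(O)=H^1(O;TM)\times L^2(O)$ and
$$B_O\big((u,p),(w,q)\big)=\int_O 2\langle\operatorname{Def}u,\operatorname{Def}w\rangle+V\langle u,w\rangle+p\,d^*w+q\,d^*u-V_0pq .$$
If $U=(u,p)\in\mathcal H(\Omega)$ and $\Xi U=(G,k)$ with $G\in L^2$, the traction $\mathbf TU\in H^{-1/2}(\Gamma)$ is defined by
$$\langle \mathbf TU,w\rangle=B_\Omega(U,(w,0))-(G,w).$$
For smooth $U$ it equals $2(\operatorname{Def}u)\nu-p\nu$, which is opposite in sign to the convention of [KNW1].

### 1.3 New results

**Theorem 1.** Let $V_0$ be admissible on $\Omega$, and let $U\in\mathcal H(\Omega)$ satisfy $\Xi U=(G,k)\in L^2\times H^1$. Then $u|_\Gamma\in H^1(\Gamma)$ if and only if $\mathbf TU\in L^2(\Gamma)$. Moreover,
$$\begin{aligned}&\|N\nabla u\|_\Gamma+\|Np\|_\Gamma+\|u\|_{H^1(\Gamma)}+\|\mathbf TU\|_\Gamma\\&\qquad\le C\big(\min\{\|u\|_{H^1(\Gamma)},\|\mathbf TU\|_\Gamma\}+\|U\|_{\mathcal H}+\|G\|+\|k\|_{H^1}\big).\end{aligned}$$
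The constant depends only on the atlas bounds, $\varepsilon$, and upper bounds for $V,V_0$. In particular, it is uniform in the incompressible limit.

Consider the following inequalities, for vector fields $u$ and functions $\psi$:
$$\|u\|\le C\big(\|\operatorname{Def}u\|+\|V^{1/2}u\|\big),\tag{C1}$$
$$\|\psi\|\le C\big(\|d\psi\|+\|V_0^{1/2}\psi\|\big).\tag{C2}$$

* **Case I:** (C1) holds on $H^1_0(\Omega)$ and (C2) holds on $H^1(\Omega)$.
* **Case II:** $\Omega$ is connected and relatively compact, and $V_0=0$ a.e. on $\Omega$.

A connected relatively compact $\Omega$ is always in one of these cases (§2).

**Theorem 2 (Dirichlet problem).**

(a) The map $U\mapsto(\Xi U,u|_\Gamma)$ is an isomorphism $\mathcal H(\Omega)\to H^{-1}(\Omega)\times L^2(\Omega)\times H^{1/2}(\Gamma)$ if and only if Case I holds. In Case II it is an isomorphism from $\{\int_\Omega p=0\}$ onto $\{(G,k,f):\int_\Omega k+\int_\Gamma\langle f,\nu\rangle=0\}$.

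Now let $V_0$ be admissible on $\Omega$. Assume Case I, or Case II and $f\perp\nu$.

(b) If $f\in H^1(\Gamma)$, the solution of $\Xi U=0$, $u|_\Gamma=f$ given by (a) satisfies
$$\|N\nabla u\|_\Gamma+\|Np\|_\Gamma+\|\mathbf TU\|_\Gamma\le C\|f\|_{H^1(\Gamma)}.$$

(c) If $f\in L^2(\Gamma)$, there is $U$, lying in $\mathcal H(\Omega\cap\{\delta>\tau\})$ for all $\tau>0$, such that $\Xi U=0$, $Nu\in L^2(\Gamma)$, and $u\to f$ nontangentially a.e. It is unique, up to a constant pressure in Case II, and
$$\|Nu\|_\Gamma+\|u\|\le C\|f\|_\Gamma .$$

**Theorem 3 (layer potentials).** Let $V_0$ be admissible on $\Omega_+$ and on $\Omega_-$; it may jump across $\Gamma$. Assume that (C1) and (C2) hold on $H^1(\Omega_-)$, and that $\Omega$ is in Case I or II. Then the operators
$$S:L^2(\Gamma)\to H^1(\Gamma),\qquad \tfrac12+K:L^2(\Gamma)\to L^2(\Gamma),$$
defined in §6, are bounded.

* In Case I, both are invertible.
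* In Case II, $S$ has kernel $\mathbb R\nu$ and range $H^1\cap\nu^\perp$, while $\frac12+K$ has range $\nu^\perp$ and is invertible on $\nu^\perp$.

**Theorem 4 (sharpness).** Let $\varpi$ be a concave modulus of continuity with $\int_0^1\varpi(r)^2\,dr/r=\infty$. Let $\Omega$ be the unit disc and $V=0$. There is a strictly positive $V_0\in C(\overline\Omega)$ with modulus $\varpi$ such that:

* the energy solution with the smooth datum $f=\nu$ has $Np\notin L^2(\Gamma)$ and $\mathbf TU\notin L^2(\Gamma)$;
* no estimate $\|u\|_{L^2(|x|<1/2)}\le C\|u\|_\Gamma$ holds for all energy solutions of $\Xi U=0$.

We do not address $L^q$ data with $q\ne2$. The higher regularity ($m\ge1$) in [KNW1, KNW2] is specific to smooth domains.

The proofs rest on $F=(1+2V_0)p$, the analogue of the effective viscous flux of Hoff and Lions. Together with $du$, it solves a Dirac equation in which $V_0$ does not appear.

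## 2. Energy solutions

Let $O\in\{\Omega_+,\Omega_-,M\}$. The nonempty sets $O_i=O\cap\mathcal U_i$ are uniformly bi-Lipschitz to a cube, hence uniformly John. By [ADM], two facts hold on them with uniform constants:

* Korn's inequality $\|u\|_{H^1}\lesssim\|\operatorname{Def}u\|+\|u\|$;
* every $k\in L^2(O_i)$ of mean zero equals $d^*w$ for some $w\in H^1_0(O_i)$ with $\|w\|_{H^1}\lesssim\|k\|$.

Summing over $i$ gives Korn's inequality on $O$.

**Lemma 2.1.** Let $E$ be $H_0^1(O;TM)$ or $H^1(O;TM)$. If (C1) holds on $E$ and (C2) holds on $H^1(O)$, then $B_O$ defines an isomorphism of $E\times L^2(O)$ onto its dual.

*Proof.* Given $p\in L^2$, use (C2) to solve
$$(d\psi,d\phi)+(V_0\psi,\phi)=(p,\phi)\quad\text{for all }\phi\in H^1(O),$$
with $\|\psi\|_{H^1}\lesssim\|p\|$. Taking $\phi=\chi_i$ shows that $\chi_i(p-V_0\psi)-\langle d\chi_i,d\psi\rangle$ has mean zero. It therefore equals $d^*w_i$ with $w_i\in H^1_0(O_i)$. Summing, $p=d^*w+V_0\psi$ with $\|w\|_{H^1_0}\lesssim\|p\|$. Pairing with $p$ gives
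$$\|p\|\lesssim\|dp\|_{H^{-1}}+\|V_0^{1/2}p\|.$$

Now let $\ell=B_O(U,\cdot)$. Testing with $(u,-p)$ gives $\|u\|_{H^1}^2+\|V_0^{1/2}p\|^2\lesssim\|\ell\|\,\|U\|_{\mathcal H}$. Also $\|dp\|_{H^{-1}}\lesssim\|\ell\|+\|u\|_{H^1}$. Hence $\|U\|_{\mathcal H}\lesssim\|\ell\|$. Since $B_O$ is symmetric, it is an isomorphism. ∎

**When the hypotheses hold.** On a connected open set, a Killing field that vanishes on a set of positive measure is zero. Korn's inequality and compactness therefore give (C1) on a connected relatively compact Lipschitz domain in each of these situations:

* $V\not\equiv0$;
* there are no nonzero Killing fields;
* $u$ is required to vanish on an open piece of the boundary (extend by zero across it).

Likewise (C2) holds there if $V_0\not\equiv0$. So such a domain is in Case I or II, and the standing assumptions of [KNW1] on the components of $\Omega_-$ imply those of Theorem 3.

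A domain with cylindrical ends splits into a compact core and finitely many families of isometric pieces. Adding the inequalities on these pieces shows that the hypotheses of [KNW2, Theorem 1.1], for scalar $V$, imply Case I.

*Proof of Theorem 2(a).* In Case I, extend $f$ to $H^1(\Omega)$ and apply Lemma 2.1. Conversely, if the map is an isomorphism, its lower bound applied to $(u,0)$ with $u\in H^1_0$ gives (C1). Applied to $(0,\psi)$, it gives (C2).

In Case II, repeat the proof of Lemma 2.1 with $p,q,\psi$ of mean zero. Then $d^*u-k$ is a constant, and the compatibility condition makes it zero. ∎

## 3. Estimates for the Dirac operator

In §§3–4 we work in a boundary chart. After extending the metric and $\varphi$, we have $\Omega=\{t>\varphi(z)\}\subset\mathbb R^n$. Fields are supported in a fixed bounded set and are identified with their components. Every statement has a mirror image on $\Omega_-$.

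Let $B_{z,r}$ be the ball with centre $(z,\varphi(z)+r)$ and radius $cr$, where $c$ is so small that $4B_{z,r}\subset\{r/2<s<2r\}$. Locally we use $Nv(z)=\sup_r|v|_{B_{z,r}}$. Other Whitney balls or apertures give maximal functions bounded by $C\mathcal M(Nv)$, where $\mathcal M$ is the Hardy–Littlewood operator on $\mathbb R^{n-1}$. So these choices do not affect $L^2$ estimates.

Put $\|v\|_*=\|Nv\|_\Gamma+\|s^{1/2}\nabla v\|$. Then
$$\|N(sv)\|_\Gamma\lesssim\|s^{1/2}v\|,\qquad \|v\|\lesssim\|v\|_*\lesssim\|v\|_{H^1},\tag{3.1}$$
$$\|s^{-1/2}bv\|\lesssim\|b\|_{\mathcal C}\|v\|_* .\tag{3.2}$$
The first two inequalities in (3.1) follow from Fubini's theorem. The last follows from Poincaré's inequality, which gives $Nv\lesssim\mathcal M(\int|\partial_tv|\,dt)+N(s\nabla v)$. For (3.2), replace $v$ by its mean on each Whitney cube and apply Carleson's lemma. By Poincaré's inequality, the error is $O(\|b\|_\infty\|s^{1/2}\nabla v\|)$.

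Let $D=d+d^*$ act on forms of all degrees. It is elliptic and symmetric, and
$$D(\rho\Psi)=\rho D\Psi+\operatorname{cl}(d\rho)\Psi,\qquad |\operatorname{cl}(\alpha)\Psi|=|\alpha||\Psi|,$$
where $\operatorname{cl}(\alpha)=\alpha\wedge{}-\iota_\alpha$. Fix a properly supported classical parametrix $P=P^*$ with $PD=I-R$, where $R$ has order $-2$.

We use the following consequence of the Coifman–McIntosh–Meyer theorem ([MMT, Chapter 1]; see also [HMMM]). *A classical pseudodifferential operator $P$ of order $-1$ with odd principal symbol satisfies the maximal and square function estimate*
$$\|P(h\,d\sigma)\|_*\lesssim\|h\|_\Gamma .\tag{3.3}$$
The constant depends only on the Lipschitz constant and finitely many symbol bounds.

**Lemma 3.1.**

(a) If $D\Psi=G+h\,d\sigma$ on $\mathbb R^n$, then $\|\Psi\|_*\lesssim\|\Psi\|_{L^2(\mathbb R^n)}+\|G\|_{L^2(\mathbb R^n)}+\|h\|_\Gamma$.

(b) If $|\langle\mu,w\rangle|\le\|w\|_{H^1(\mathbb R^n)}+\|\nabla w\|_\Gamma$ for all test forms $w$, then $\|s^{1/2}P\mu\|+\|\mu\|_{H^{-2}}\lesssim1$.

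*Proof.* For (a), write $\Psi=P(h\,d\sigma)+PG+R\Psi$ and use (3.3) and (3.1).

For (b), the Hahn–Banach theorem gives $\mu=G+\sum_j\partial_j(h_j\,d\sigma)$, with $G$ bounded in $H^{-1}$ and $h_j$ bounded in $L^2(\Gamma)$. Each $h_j\,d\sigma$ is bounded in $H^{-1}$, and $[P,\partial_j]$ has order $-1$. Hence $P\mu-\sum_j\partial_jP(h_j\,d\sigma)$ is bounded in $L^2$. Now apply (3.3). ∎

For $\Psi$ with $\Psi,D\Psi\in L^2(\Omega)$, put
$$[\Psi]=\|s^{1/2}\Psi\|+\|sD\Psi\|.$$
Interior estimates on Whitney balls give $\|s^{3/2}\nabla\Psi\|\lesssim[\Psi]$. The next lemma is a version of Dahlberg's bilinear estimate [Da] with a rough multiplier.

**Lemma 3.2.** If $a=a_0(z)+b$, then
$$\Big|\int_\Omega a\langle\Psi,v\rangle\Big|\lesssim(\|a_0\|_\infty+\|b\|_{\mathcal C})\,[\Psi]\,\|v\|_* .$$

*Proof.* **The case $a=1$.** Let $\zeta$ be a radial mollifier on $\mathbb R^{n-1}$. For large $C$, the Dahlberg–Kenig–Stein distance $\rho$ is defined by $t=C\rho+\zeta_\rho*\varphi(z)$. It satisfies $\rho\approx s$, $|d\rho|\approx1$ and $\|s\nabla^2\rho\|_{\mathcal C}\lesssim1$; see [Da, DKPV].

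Put $w=|d\rho|^{-2}\operatorname{cl}(d\rho)v$. Then $\langle\Psi,v\rangle=\langle \operatorname{cl}(d\rho)\Psi,w\rangle$, so
$$\int_\Omega\langle\Psi,v\rangle=\int_\Omega\rho\langle\Psi,Dw\rangle-\int_\Omega\rho\langle D\Psi,w\rangle .$$
To justify the integration by parts, use $(\rho-\tau)_+$ and let $\tau\to0$. By (3.2), $\|s^{1/2}Dw\|+\|w\|\lesssim\|v\|_*$, which proves this case.

**The general case.** The contribution of $b$ is bounded directly by (3.2). For $a_0$, assume $\|a_0\|_\infty\le1$.

Let $\psi=\nabla\Delta^{-1}(\delta_0-\zeta)$ on $\mathbb R^{n-1}$, where $\delta_0$ is the Dirac mass. Since $\zeta$ is radial, $\psi$ has compact support. It is integrable, and $|\hat\psi(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$. In the coordinates $(z,s)$, with $L^1$-normalized dilations,
$$a_0=a_1+s\operatorname{div}_zY,\qquad a_1=\zeta_s*a_0,\qquad Y=\psi_s*a_0 .$$
Plancherel's theorem, applied to $a_0 1_{B(z_0,Cr)}$, gives $\|s\nabla a_1\|_{\mathcal C}+\|Y\|_{\mathcal C}\lesssim1$.

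Thus $\|a_1v\|_*\lesssim\|v\|_*$ by (3.2), and the first case handles $a_1$. In the remaining term, integrate by parts in $z$. It is bounded by
$$C\int_\Omega s|Y|\big(|\nabla\Psi||v|+|\Psi||\nabla v|+|\Psi||v|\big)\lesssim\|s^{3/2}\nabla\Psi\|\,\|s^{-1/2}Yv\|+\|s^{1/2}\Psi\|\,\|v\|_* .$$
One more use of (3.2) finishes the proof. ∎

Given $a$, let $A$ multiply the degree-zero part of a form by $a$ and fix the other parts. Lemma 3.2 then also bounds $\int_\Omega\langle A\Psi,v\rangle$.

**Lemma 3.3.** Let $w\in H^1(\Omega)$ have trace $f$.

(a) $\|N\nabla w\|_\Gamma\lesssim\|N(Dw)\|_\Gamma+\|f\|_{H^1(\Gamma)}+\|w\|$.

(b) If $Dw=A\Psi+G$, with $a$ and $\Psi$ as in Lemma 3.2, then $\|Nw\|_\Gamma\lesssim[\Psi]+\|G\|+\|f\|_\Gamma+\|w\|$.

*Proof.* For $x\in B=B_{z,r}$, the point $x^*=x-2re_n$ lies in the mirror ball in $\Omega_-$. Let $\theta$ be a standard cutoff, equal to $1$ on $2B$ and supported in $3B$. For $H\in L^2$ supported in $\overline\Omega$,
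$$PH(x)-PH(x^*)=P(\theta H)(x)-P(\theta H)(x^*)+\int_\Omega\Pi(x,y)H(y)\,dy,\tag{3.4}$$
where $\Pi(x,y)=(1-\theta(y))(P(x,y)-P(x^*,y))$. The kernel bounds $|\nabla^jP(x,y)|\lesssim|x-y|^{1-n-j}$ give, at $y=(z',\varphi(z')+s)$,
$$|\nabla^j_{x,y}\Pi|\lesssim r\,(r+|z-z'|+s)^{-n-j},\qquad j=0,1.\tag{3.5}$$

(a) Subtract the extension $\zeta_s*f(z)$, cut off for large $s$. This extension and its gradient have maximal functions bounded by $C\mathcal M(|f|+|\nabla f|)$. So we may assume $f=0$.

Extend $w$ by zero. Then $w=PH+Rw$ with $H=Dw$, and $\nabla w(x^*)=0$. The term $\nabla Rw\in H^1$ is controlled on both sides of $\Gamma$ by (3.1). Differentiate (3.4) in $x$. Since $\nabla P$ is bounded on $L^2$, the local terms have averages $O(|H|_{3B})$. By (3.5), the last term is at most
$$C\iint\frac{r\,NH(z')}{(r+|z-z'|+s)^{n+1}}\,ds\,dz'\lesssim\mathcal M(NH)(z).$$

(b) With $H=1_\Omega A\Psi$, we have
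$$1_\Omega w=PH+P\big(1_\Omega G-\operatorname{cl}(\nu)f\,d\sigma\big)+R(1_\Omega w).$$
The last two terms are controlled on both sides of $\Gamma$ by (3.1) and (3.3). The left side vanishes at $x^*$, so it remains to estimate (3.4). By Young's inequality, its local terms have averages $O(r|\Psi|_{3B})$, and (3.1) controls these.

For the last term of (3.4), linearize the supremum by choosing $r=r(z)$ and $x=x(z)$ measurably. Pairing with $h\in L^2(dz)$ gives $\int_\Omega\langle A\Psi,v\rangle$, where
$$v(y)=\int\Pi(x(z),y)^*h(z)\,dz .$$
By (3.5) and Minkowski's inequality, both $Nv(z')$ and $(\int s|\nabla v(z',s)|^2ds)^{1/2}$ are at most
$$C\int\frac{r(z)\,|h(z)|}{(r(z)+|z-z'|)^n}\,dz .$$
This operator is bounded on $L^2$, because its adjoint is dominated by $\mathcal M$. After a cutoff equal to $1$ on the support of $\Psi$, we therefore have $\|v\|_*\lesssim\|h\|_{L^2}$. Lemma 3.2 completes the proof. ∎

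## 4. Proof of Theorem 1

Multiply $U$ by $\chi_i$ and move $Vu$ to the right side. This gives a pair supported in $\frac12Q$, again called $(u,p)$, with
$$Lu+dp=G\in L^2,\qquad d^*u-V_0p=k\in H^1 .\tag{4.1}$$
The commutator terms, including the one in the traction, are bounded by the local $\mathcal H$ norm of the original solution. So it suffices to prove the theorem for (4.1) and then sum squares over the charts.

Put
$$a=\frac{V_0}{1+2V_0}\in[0,\tfrac12),\qquad F=(1+2V_0)p,\qquad\omega=du,\qquad\Phi=F+\omega .$$
The Weitzenböck formula $L=d^*d+2dd^*-2\operatorname{Ric}$ turns (4.1) into
$$D\Phi=d^*\omega+dF=G':=G+2\operatorname{Ric}u-2\,dk,\qquad Du=A\Phi+k.\tag{4.2}$$
With $a_0=V_\Gamma/(1+2V_\Gamma)$, we have $a=a_0(z)+\tilde b$ and $|\tilde b|\le\min(|b|,\frac12)$. Set
$$\mathcal E=\|u\|_{H^1}+\|F\|+\|G\|+\|k\|_{H^1},\qquad m=\min\{\|u\|_{H^1(\Gamma)},\|\mathbf TU\|_\Gamma\}.$$

### 4.1 The a priori estimate

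We use Rellich identities in the tradition of [FKV, DKV].

**Proposition 4.1.** There is $\eta_0>0$, depending only on the metric bounds and the Lipschitz constant, with the following property. Suppose $\varphi,V_\Gamma,b$ are smooth, $b=0$ on $\Gamma$, and $\|b1_{s<\varepsilon}\|_{\mathcal C}\le\eta_0$. Then every compactly supported solution of (4.1) that is smooth on $\overline\Omega$ satisfies
$$\beta:=\|\nabla u\|_\Gamma+\|F\|_\Gamma\le C(m+\mathcal E).$$
The constant depends only on the same bounds and on $\varepsilon$.

*Proof.* Let $X=-\partial_t$, so that $\xi:=\langle X,\nu\rangle\ge c>0$. Put $e=\operatorname{Def}u$ and $J=\int_\Omega(Xa)F^2$. Write $\simeq$ for equality up to $O(\mathcal E^2)$. By (4.2), every smooth 1-form $w$ satisfies
$$\mathcal B(w):=\int_\Gamma\langle\omega,\nu\wedge w\rangle-F\langle\nu,w\rangle=\int_\Omega\langle\omega,dw\rangle+F\,d^*w-\langle G',w\rangle .$$

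**Three identities.** The operator $\nabla_X$ commutes with $d$, $d^*$ and $\operatorname{Def}$ up to first order terms. Also $2F\,X(aF)=X(aF^2)+(Xa)F^2$. The divergence theorem gives
$$2\mathcal B(\nabla_Xu)\simeq\int_\Gamma\xi(|\omega|^2+aF^2)+J.\tag{4.3}$$
Since $d\omega=0$, Cartan's formula gives $d\iota_X\omega=\nabla_X\omega+O(|\omega|)$. Moreover,
$$d^*\iota_X\omega=-\iota_Xd^*\omega+O(|\omega|)=XF+O(|G'|+|\omega|).$$
Therefore
$$2\mathcal B(\iota_X\omega)\simeq\int_\Gamma\xi(|\omega|^2+F^2).\tag{4.4}$$
Finally, test (4.1) with $\nabla_Xu$ and use $(XV_0)p^2=(Xa)F^2$. This gives
$$2\int_\Gamma\langle \mathbf TU,\nabla_Xu\rangle\simeq\int_\Gamma\xi(2|e|^2+V_0p^2)+J.\tag{4.5}$$
Let $\mathcal R=|J|+\mathcal E^2+\mathcal E\beta$, and note that $\|k\|_\Gamma\lesssim\mathcal E$.

**Dirichlet data.** On $\Gamma$, modulo tangential derivatives of $u$,
$$\nabla_Xu\equiv\xi\nabla_\nu u,\qquad \nu\wedge\nabla_\nu u\equiv\omega,\qquad-\langle\nu,\nabla_\nu u\rangle\equiv d^*u=aF+k.\tag{4.6}$$
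Thus
$$\mathcal B(\nabla_Xu)=\int_\Gamma\xi(|\omega|^2+aF^2)+O\big(\beta\|u\|_{H^1(\Gamma)}+\beta\mathcal E\big).$$
Compare this with (4.3), using $a\ge0$, and then use (4.4). We get
$$\|\omega\|_\Gamma^2\lesssim\beta\|u\|_{H^1(\Gamma)}+\mathcal R,\qquad\|F\|_\Gamma^2\lesssim\beta\|\omega\|_\Gamma+\mathcal R .$$
By (4.6), $\beta\lesssim\|u\|_{H^1(\Gamma)}+\|\omega\|_\Gamma+\|F\|_\Gamma+\mathcal E$. Young's inequality now gives $\beta^2\lesssim\|u\|_{H^1(\Gamma)}^2+\mathcal R$.

**Traction data.** We have $2\nabla_Xu-\iota_X\omega=2e(X,\cdot)$. So twice (4.3) minus (4.4) yields the boundary Korn inequality
$$\|\omega\|_\Gamma^2\lesssim\|F\|_\Gamma^2+\beta\|e\|_\Gamma+\mathcal R .$$
Since $F=p+2d^*u-2k$, we have $|F|\lesssim|\mathbf TU|+|e|+|k|$ on $\Gamma$. Also $|\nabla u|\lesssim|e|+|\omega|$. Hence
$$\beta^2\lesssim\|\mathbf TU\|_\Gamma^2+\|e\|_\Gamma^2+\mathcal R.$$
By (4.5), $\|e\|_\Gamma^2\lesssim\beta\|\mathbf TU\|_\Gamma+\mathcal R$. Therefore $\beta^2\lesssim\|\mathbf TU\|_\Gamma^2+\mathcal R$.

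**The term $J$.** We have shown that $\beta^2\lesssim m^2+\mathcal E^2+|J|$, with constants independent of $V_0$. Since
$$D(1_\Omega\Phi)=1_\Omega G'-\operatorname{cl}(\nu)\Phi\,d\sigma,\tag{4.7}$$
Lemma 3.1(a) gives $\|\Phi\|_*\lesssim\beta+\mathcal E$. Now $Xa=X\tilde b$, and $\tilde b=0$ on $\Gamma$. Integrating by parts and using (3.2),
$$|J|\lesssim\|s^{-1/2}\tilde bF\|\,\|s^{1/2}\nabla F\|+\mathcal E^2\lesssim\big(\eta_0(\beta+\mathcal E)+\varepsilon^{-1/2}\mathcal E\big)(\beta+\mathcal E)+\mathcal E^2 .$$
For small $\eta_0$, the terms containing $\beta$ can be absorbed. ∎

### 4.2 Removing the smoothness

We approximate in the manner of Nečas. Assume $m<\infty$, and let $O=\Omega\cap Q$. Choose smooth $\varphi_j$, with the same Lipschitz bound, such that $\varphi<\varphi_j<\varphi+\frac1{4j}$. Define $\Omega_j,\Gamma_j,O_j,s_j$ accordingly.

Extend $V_\Gamma$ and $b$ by zero. Mollify the nonnegative function $V_\Gamma+b1_{s>1/j}$ at scale $c/j$, with $c$ small, and add $1/j$. The result
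$$V_{0,j}=V_{\Gamma,j}(z)+b_j$$
is smooth and positive, and converges boundedly a.e. to $V_0$ on $O$. The function $b_j$ vanishes near $\Gamma_j$. It is an average of translates of $b1_{s>1/j}$, and these translations change $s$ by at most $\frac1{4j}$. By Minkowski's inequality, for large $j$,
$$\|b_j1_{s_j<\varepsilon/2}\|_{\mathcal C}\le C_0\eta\quad\text{on }\Omega_j.$$
We fix $\eta=\eta_0/C_0$.

Take smooth $G_j\to G+u$ in $L^2(O)$ and $k_j\to k$ in $H^1(O)$. Solve
$$Lu_j+u_j+dp_j=G_j,\qquad d^*u_j-V_{0,j}p_j=k_j\quad\text{in }O_j,$$
with zero traction on $\partial O_j\cap\partial Q$. On $\Gamma_j$, prescribe a mollification in $z$ of the datum that realizes $m$. This datum is either $u|_\Gamma$ or the density of $\mathbf TU\,d\sigma$ with respect to $dz$.

These problems are uniquely solvable, with bounds uniform in $j$, by the argument of Lemma 2.1. Coercivity in the velocity follows from Korn's inequality. For the pressure, every $L^2$ function is the divergence of a controlled $H^1$ field vanishing on $\Gamma_j$: first remove its mean using one fixed field with nonzero flux through the top face of $Q$. The corresponding problem on $O$ is uniquely solvable for the same reasons, and its solution is $U$.

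Extend $u_j$ to $O$ by reflection in $\Gamma_j$, and extend $p_j$ by zero. Every weak limit point solves the problem on $O$. To see this, test with smooth fields, taken to vanish near $\Gamma$ in the Dirichlet case. The Dirichlet condition passes to the limit because the traces of $u_j$ on $\Gamma_j$ and $\Gamma$ differ by $O(j^{-1/2})$ in $L^2(dz)$. Hence $U_j\rightharpoonup U$.

Eliminating $p_j$ gives an $H^1$-coercive Lamé system with smooth coefficients and data. So $U_j$ is smooth up to $\Gamma_j\cap Q$ [McL, Chapter 4]. Let $\chi\in C_c^\infty(Q)$ equal $1$ on $\frac34Q$. Proposition 4.1 applies to $\chi U_j$ and gives
$$\limsup_j\beta_j\lesssim m+\mathcal E.$$

Thus the traces $\chi u_j|_{\Gamma_j}$ are bounded in $H^1(dz)$. The tractions of $\chi U_j$ and the boundary densities in (4.7) are bounded in $L^2(dz)$. Passing to the limit in distributions, we obtain $D(1_\Omega\Phi)=1_\Omega G'+h\,d\sigma$, with
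$$\|u\|_{H^1(\Gamma)}+\|\mathbf TU\|_\Gamma+\|h\|_\Gamma\lesssim m+\mathcal E .$$
Lemma 3.1(a) bounds $\|\Phi\|_*$, and hence $\|Np\|_\Gamma$. Since $Du=A\Phi+k$, Lemma 3.3(a) and (3.1) bound $\|N\nabla u\|_\Gamma$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2(b) and (c)

Part (b) follows from part (a) and Theorem 1. For (c), put $Z=V-2\operatorname{Ric}$. By (4.2), solutions of $\Xi U=0$ satisfy
$$D\Phi=-Zu,\qquad Du=A\Phi .$$

**Step 1: duality.** Let $U$ be the energy solution with datum $f\in H^1(\Gamma)$. Given $(G,k,f')\in L^2\times H^1(\Omega)\times H^1(\Gamma)$, solve $\Xi W=(G,k)$ with trace $f'$. In Case II, first add a constant to $k$ to meet the compatibility condition. This does not change $(p,k)$, since $\int_\Omega p=0$.

Symmetry of $B_\Omega$ gives
$$\langle \mathbf TU,f'\rangle-(u,G)-(p,k)=\langle \mathbf TW,f\rangle .$$
Theorem 1, applied to $W$, therefore yields
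$$\|\mathbf TU\|_{H^{-1}(\Gamma)}+\|u\|+\|p\|_{H^1(\Omega)^*}\lesssim\|f\|_\Gamma.\tag{5.1}$$

**Step 2: the maximal estimate.** We have $\Phi=p+2d^*u+du$. Integration by parts and (5.1) give $\|1_\Omega\Phi\|_{H^{-1}(M)}\lesssim\|f\|_\Gamma$.

Let $w$ be a test form on $M$, with degree-one part $w_1$. In $\int_\Omega\langle\Phi,Dw\rangle$, express $\int_\Omega p\,d^*w_1$ through the traction, and move all derivatives off $u$. The second order terms cancel, by the Weitzenböck formula and $d^*d^*=0$. What remains is
$$\int_\Omega\langle\Phi,Dw\rangle=\langle \mathbf TU,w_1\rangle-(Zu,w_1)+O\Big(\int_\Gamma|f|\,|\nabla w|\Big).$$
Consequently $\mu_i=D(1_\Omega\chi_i\Phi)$ satisfies
$$|\langle\mu_i,w\rangle|\le m_i\big(\|w\|_{H^1}+\|\nabla w\|_\Gamma\big),\qquad\|1_\Omega\chi_i\Phi\|_{H^{-1}}\le m_i,$$
where $\sum m_i^2\lesssim\|f\|_\Gamma^2$ by (5.1) and bounded overlap.

Write $1_\Omega\chi_i\Phi=P\mu_i+R(1_\Omega\chi_i\Phi)$. Use Lemma 3.1(b) in boundary charts, and $P:H^{-1}\to L^2$ in interior charts. This gives
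$$\|\delta^{1/2}\Phi\|\lesssim\|f\|_\Gamma.\tag{5.2}$$
Since $D\Phi=-Zu$, it follows that $\sum[\chi_i\Phi]^2\lesssim\|f\|_\Gamma^2$, the sum being over boundary charts. Apply Lemma 3.3(b) to $D(\chi_iu)=A\chi_i\Phi+\operatorname{cl}(d\chi_i)u$ and sum. We obtain
$$\|Nu\|_\Gamma+\|u\|\lesssim\|f\|_\Gamma.\tag{5.3}$$

**Step 3: existence.** Approximate $f\in L^2(\Gamma)$ by $f_j\in H^1(\Gamma)$, with $f_j\perp\nu$ in Case II. By (5.2), (5.3) and interior estimates for $D$, the solutions $U_j$ converge in $\mathcal H(\Omega\cap\{\delta>\tau\})$ for each $\tau>0$. The limit is a solution satisfying (5.3), and $\|N(u-u_j)\|_\Gamma\to0$.

Every $H^1$ field converges nontangentially a.e. to its trace, by (3.1) and the density of smooth fields. Hence $u\to f$ nontangentially a.e.

**Step 4: uniqueness.** Let $U$ be as in (c), with $f=0$. Put $\Sigma_\tau=\Omega\cap\{\tau<\delta<2\tau\}$. Dominated convergence gives $\|u\|_{\Sigma_\tau}=o(\tau^{1/2})$.

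We have $\omega=du$, $D^2\omega=-d(Zu)$ and $dF=-d^*\omega-Zu$. Interior estimates on Whitney balls therefore give
$$\|\omega\|_{\Sigma_\tau}+\tau\|dF\|_{\Sigma_\tau}=o(\tau^{-1/2}).$$
Integrating $dF$ along vertical lines in the charts, starting at a fixed distance from $\Gamma$, we get
$$\|F\|_{\Sigma_\tau}\lesssim\tau^{1/2}\Big(C_U+\sum_{c\tau\le2^{-j}\le c}2^{-j/2}\|dF\|_{\Sigma_{2^{-j}}}\Big)=o(\tau^{-1/2}).$$

For $G\in C_c^\infty(\Omega;TM)$, let $W=(w,q)$ solve $\Xi W=(G,0)$ with $w|_\Gamma=0$. Let $\Phi_W$ be its associated form. Theorem 1 and Poincaré's inequality give
$$\|\Phi_W\|_{\Sigma_\tau}=O(\tau^{1/2}),\qquad \|w\|_{\Sigma_\tau}=O(\tau^{3/2}).$$

Let $\theta=\min(1,(\delta/\tau-1)_+)$. Test $D\Phi+Zu=0$ with $\theta w$, test $D\Phi_W+Zw=G$ with $\theta u$, and subtract. Since $A$ and $Z$ are symmetric, only the terms with $d\theta$ survive:
$$|(G,\theta u)|\lesssim\tau^{-1}\int_{\Sigma_\tau}\big(|u||\Phi_W|+|w||\Phi|\big)\longrightarrow0 .$$
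So $u=0$, and then $dp=0$ and $V_0p=0$. In Case II, $p$ is constant. In Case I, $p$ is locally constant and square integrable away from $\Gamma$, hence lies in $H^1(\Omega)$. Then (C2) gives $p=0$. ∎

## 6. Proof of Theorem 3

**Definitions.** The hypotheses imply (C1) and (C2) on $H^1(M)$. Indeed, they control the $H^1(\Omega_-)$ norm. After subtracting an extension, it remains to use the inequalities on $H^1_0(\Omega)$, where both hold in either case. By Lemma 2.1, $\Xi:\mathcal H(M)\to\mathcal H(M)^*$ is invertible.

For $h\in H^{-1/2}(\Gamma)$, let $\mathcal Sh=\Xi^{-1}(h\,d\sigma,0)$, and let $Sh$ be the trace of its velocity. If $\mathbf T_\pm$ is the traction of $\Omega_\pm$ with respect to its own outer normal, then
$$\mathbf T_+\mathcal Sh+\mathbf T_-\mathcal Sh=h.\tag{6.1}$$

For $f\in H^{1/2}(\Gamma)$, choose an $H^1$ extension $\tilde f$ and put $\tilde U=(\tilde f,0)$. Define
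$$\mathcal Df=1_\Omega\tilde U-\Xi^{-1}B_\Omega(\tilde U,\cdot).$$
By Green's formula, in the smooth case this is the double layer potential of [KNW1]. Let $(\frac12+K)f$ be the trace of its velocity from $\Omega$. By symmetry and (6.1),
$$\langle h,(\tfrac12+K)f\rangle=\langle h,f\rangle-B_\Omega(\tilde U,\mathcal Sh)=\langle \mathbf T_-\mathcal Sh,f\rangle .$$
So $\frac12+K$ is the adjoint of $\Theta:=\mathbf T_-\mathcal S$.

**Boundedness.** Let $h\in L^2(\Gamma)$, and put $(u,p)=\chi_i\mathcal Sh$ in a boundary chart. On $\mathbb R^n$, the computation leading to (4.2) gives
$$D\Phi=G'+\chi_ih\,d\sigma,\qquad Du=A\Phi+k,\qquad G'\in L^2,\quad k\in H^1 .$$
By Lemma 3.1(a) and (3.1), on both sides of $\Gamma$ we have $\|\Phi\|_*+\|k\|_*+\|u\|\le m_i$, where $\sum m_i^2\lesssim\|h\|_\Gamma^2$.

For a vector-valued test function $\psi(z)$, define $\mu\in H^{-1}$ by
$$\langle\mu,w\rangle=\int w(z,\varphi(z))\cdot\partial_j\psi(z)\,dz .$$
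Integration by parts in $z$ shows that Lemma 3.1(b) applies, with constant $C\|\psi\|_{L^2}$. The form $\Psi=P\mu$ lies in $L^2$ and satisfies $D\Psi=-R^*\mu$ off $\Gamma$. Hence $[\Psi]+\|R^*\mu\|\lesssim\|\psi\|_{L^2}$ on both sides. Lemma 3.2 on $\Omega_\pm$ now gives
$$|\langle\mu,u\rangle|=\Big|\int_{\mathbb R^n}\langle\Psi,A\Phi+k\rangle+(R^*\mu,u)\Big|\lesssim m_i\|\psi\|_{L^2}.$$
Summing over the charts, $S:L^2\to H^1$ is bounded. By Theorem 1 on $\Omega_-$, $\Theta$ is bounded on $L^2$. So is its adjoint $\frac12+K$.

**Invertibility in the energy spaces.** Two null solutions $U_\pm\in\mathcal H(\Omega_\pm)$ with equal traces glue to $\mathcal Sh$, where $h=\mathbf T_+U_++\mathbf T_-U_-$. By Lemma 2.1, the Dirichlet and traction problems on $\Omega_-$ are both uniquely solvable.

In Case I, so is the Dirichlet problem on $\Omega$. Therefore $S:H^{-1/2}\to H^{1/2}$ and $\Theta:H^{-1/2}\to H^{-1/2}$ are bijective.

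In Case II, we have $\mathcal S\nu=(0,-1_\Omega)$. Let $\ell(g)=\int_\Gamma\langle y_g,\nu\rangle$, where $(y_g,q_g)$ is the null solution on $\Omega_-$ with traction $g$. Gluing and Theorem 2(a) give
$$\ker S=\ker\Theta=\mathbb R\nu,\qquad\operatorname{ran}S=H^{1/2}\cap\nu^\perp,\qquad\operatorname{ran}\Theta=\ker\ell .$$
Moreover,
$$\ell(\nu)=2\|\operatorname{Def}y_\nu\|^2+\|V^{1/2}y_\nu\|^2+\|V_0^{1/2}q_\nu\|^2>0.$$
Indeed, otherwise (C1) gives $y_\nu=0$, so $dq_\nu=0$, and (C2) gives $q_\nu=0$. This contradicts $\nu\neq0$. Hence $\Theta$ induces a bijection of $H^{-1/2}/\mathbb R\nu$.

**Invertibility on $L^2$.** Suppose $h\in H^{-1/2}$ and either $Sh\in H^1$ or $\Theta h\in L^2$. Theorem 1, applied on $\Omega_-$ and then on $\Omega_+$, shows that both tractions of $\mathcal Sh$ lie in $L^2$. By (6.1), $h\in L^2$.

The preceding statements therefore restrict to $S:L^2\to H^1$ and $\Theta:L^2\to L^2$. Taking adjoints gives the assertions about $\frac12+K$, since the dual of $L^2/\mathbb R\nu$ is $\nu^\perp$. ∎

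## 7. Proof of Theorem 4

For scalar equations, the square-Dini threshold is classical [CFK, FJK]. Here a direct lacunary construction works.

Write $z=re^{i\vartheta}$. Fix a nonzero $\phi\in C_c^\infty(1,2)$ with $0\le\phi\le1$. For small $\gamma>0$, put $\epsilon_j=\gamma\varpi(2^{-j})$ and
$$b=\sum_{j\ge2}\epsilon_j\,\phi(2^j(1-r))\cos(2^j\vartheta),\qquad a=\tfrac14+b,\qquad V_0=\frac a{1-2a}.$$
Then $|b|\le\gamma\varpi(\delta)$ and $|\nabla b|\lesssim\gamma\varpi(\delta)/\delta$. By concavity of $\varpi$, for small $\gamma$ the function $V_0$ is strictly positive and has modulus $\varpi$. Also $\sum\epsilon_j^2=\infty$.

Let $U$ be the energy solution with $u=\nu=z$ on $\Gamma$. In complex notation, $2\partial_zu=-aF+i\omega$. By (4.2), $F+i\omega$ is antiholomorphic. Write
$$F+i\omega=\sum_{m\ge0}g_m\bar z^m,\qquad F=\sum_{m\in\mathbb Z}c_mr^{|m|}e^{im\vartheta},$$
so that $|c_{\pm m}|=|g_m|/2$ for $m\ge1$.

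**Claim: $(g_m)\notin\ell^2$.** Suppose otherwise. The integral $\int_\Omega\partial_zu\,\bar z^l$ depends only on the trace of $u$, so it vanishes for $l\ge1$. Hence
$$I_l:=l\int_\Omega bF\bar z^l=l\int_\Omega(-\tfrac14F+i\omega)\bar z^l=O(|g_l|),$$
and $(I_l)$ is square summable.

Fix $m\in\mathbb Z$, and let $l=2^k+m$ with $k$ large. Direct integration gives
$$I_l=\pi\sum_{j,\pm}\epsilon_j\,c_{l\pm2^j}\,\mu_{jk}^\pm,\qquad\mu^\pm_{jk}=l\int_0^1\phi(2^j(1-r))\,r^{\,l+|l\pm2^j|+1}\,dr .$$
The cutoffs have disjoint supports, so $\sum_j\mu_{jk}^\pm\le1$. Also $\mu_{kk}^-\to\int\phi(x)e^{-x}dx>0$ as $k\to\infty$.

Each nonzero integer has at most three representations $2^k\pm2^j$. By the Cauchy–Schwarz inequality, the sum of all terms other than $\pi\epsilon_kc_m\mu_{kk}^-$ is therefore square summable in $k$. So $(\epsilon_kc_m)_k\in\ell^2$, which forces $c_m=0$.

Since $m$ was arbitrary, $F=0$, and hence $\operatorname{div}u=0$. This contradicts $\int_\Gamma\langle u,\nu\rangle=2\pi$, and proves the claim.

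**The maximal function.** If $Np\in L^2$, the harmonic function $F$ has bounded $L^2$ means on circles. This contradicts the claim.

**The traction.** For smooth $w$, the integral
$$\int_\Omega 2\langle\operatorname{Def}u,\operatorname{Def}w\rangle-2\operatorname{div}u\operatorname{div}w-\langle du,dw\rangle$$
depends on $u$ only through its trace. Replacing $u$ by $z$ in it gives
$$\langle \mathbf TU,w\rangle=-2\int_\Gamma\langle\nu,w\rangle-2\operatorname{Re}\int_\Omega(F+i\omega)\,\partial_zw .$$
For a polynomial $w=\sum_{m\ge0}w_mz^{m+1}$, the last integral equals $\pi\sum g_mw_m$. So $\mathbf TU\in L^2$ would also contradict the claim.

**The Dirichlet estimate.** Let $U_f$ be the energy solution with smooth datum $f$. Symmetry and the mean value property give
$$\langle \mathbf TU,f\rangle=B_\Omega(U_f,(z,0))=-2\pi F_f(0)-2\int_\Gamma\langle f,\nu\rangle .$$
On $\{r<\frac12\}$, the function $F_f=-4\operatorname{div}u_f$ is harmonic. Averaging it against a smooth radial weight gives $|F_f(0)|\lesssim\|u_f\|_{L^2(r<1/2)}$. An estimate $\|u_f\|_{L^2(r<1/2)}\lesssim\|f\|_\Gamma$ would therefore imply $\mathbf TU\in L^2(\Gamma)$, which is false. ∎

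Taking the product with a flat torus gives counterexamples in every dimension $n\ge2$.
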